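# First principle basis of the fluid equations at the Kolmogorov scale: error bounds for turbulence of inert and reactive gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question of whether the equations used for direct numerical simulation remain warranted by kinetic theory as the Reynolds number grows without bound is treated for a hard-sphere gas. Density and temperature are assumed bounded below, and one velocity moment bounded above. Nothing is assumed about derivatives or closeness to equilibrium. For inert gases of Knudsen number $\varepsilon$, the Navier–Stokes and Fourier laws are proved for the fields filtered at the Kolmogorov length. The mean error is $O(\varepsilon^{3/4})$, against a turbulent viscous stress of order $\varepsilon^{1/2}$. The filtered fields obey the compressible Navier–Stokes–Fourier equations with an explicit residual, and in the Boltzmann–Grad limit so does a single realization of the molecular motion. For reactive gases, the Arrhenius law in the fluctuating temperature is proved for Zeldovich numbers up to $(1-\delta)\log(1/\varepsilon)$. It can fail beyond $(1+\delta)\log(1/\varepsilon)$.

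## 1. Introduction

Several steps from molecular dynamics to fluid mechanics now have rigorous proofs. Those nearest to our subject are:

i) the Boltzmann equation from Newtonian hard spheres for as long as its solution is regular, and through it smooth compressible Euler and incompressible Navier–Stokes flows [1];

ii) Leray's weak solutions from the Boltzmann equation, as the Mach number vanishes at fixed Reynolds number [2];

iii) the compressible Navier–Stokes approximation for smooth flows near equilibrium [3]; and

iv) inviscid limits to rough flows, namely one-dimensional flows of small total variation [4] and two-dimensional incompressible flows [5].

None of these gives the viscous stress law in a three-dimensional flow whose gradients diverge with the Reynolds number. This is the regime in which direct numerical simulation (DNS) uses it.

Tsugé [6] raised this problem and approached it with the Klimontovich microscopic density. For Maxwellian molecules he recovered the Navier–Stokes and Fourier laws for instantaneous quantities. His calculation is formal: it multiplies delta functions, assumes that the terms dropped from the moment equations are small, and gives no error estimate. He also concluded that the Arrhenius law in the fluctuating temperature has no such basis.

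The customary argument for DNS is that the mean free path lies far below the Kolmogorov length [7], so that fields averaged over an intermediate length should obey the fluid equations. Eyink [8] has pointed out that no rigorous theory supports this belief.

Our aim is to prove that the averaged fields do obey these equations, with an error bound, and then to find the range of validity of the Arrhenius law. The smallness assumed in [6] will be deduced from the H-theorem. The main estimates are (33) and (35) for inert gases and (39) for reactive gases. To our knowledge, the first-order Chapman–Enskog laws have not previously been established for weak solutions uniformly in the Reynolds number.

## 2. A formalism on the coarse-grained density and the entropy production

Consider hard spheres of unit mass and diameter $d$, with mean number $N$ per unit volume. Lengths are measured by the size of the flow, speeds by a reference thermal speed, and Boltzmann's constant is one. As in [6], we distinguish several levels of description. The finest is the microscopic density

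$$\underline f(t,x,v)=\frac1N\sum_s\delta(x-x^{(s)}(t))\,\delta(v-v^{(s)}(t)).\tag{1}$$

The next is its limit $f\ge0$ as $N\to\infty$ at fixed Knudsen number $\varepsilon=(\pi Nd^2)^{-1}\le1$. It is governed by

$$Xf=\varepsilon^{-1}J(f,f),\qquad X\equiv\partial_t+v\cdot\nabla_x,\tag{2}$$

$$J(g,h)\equiv\iint|V|\,(g'h_*'-gh_*)\,d\sigma\,dv_*.\tag{3}$$

Here $V=v-v_*$, the velocities $v',v_*'$ are $\frac12(v+v_*)\pm\frac12|V|\sigma$, and $d\sigma$ is the uniform probability measure on the unit sphere. No Reynolds average is involved, and $f$ contains all the eddies. The sense in which (1) tends to $f$ is stated at the end of section 5.

The conserved quantities and the local Maxwellian are

$$U=(\rho,\rho u,\mathcal E)=\int(1,v,\tfrac12|v|^2)f\,dv,\qquad M(U)=\frac{\rho\,e^{-|c|^2/2}}{(2\pi T)^{3/2}},\tag{4}$$

where $\mathcal E=\frac12\rho(|u|^2+3T)$ and $c=(v-u)/\sqrt T$.

The third level is what a probe or a computational cell resolves. Write $z=(t,x)$, and let $w\ge0$ be smooth, radial, of integral one and supported in the unit ball of $\mathbb R^4$. For any function of $z$ put

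$$\tilde g=w_\ell*g,\qquad w_\ell(z)=\ell^{-4}w(z/\ell).\tag{5}$$

The averaging time is thus only the time sound takes to cross the length $\ell$. We write $\tilde u,\tilde T$ for the velocity and temperature belonging to $\tilde U$.

For later use we allow a mixture $f=\sum_if_i$ of mechanically identical species with densities $\rho_i$. The entropy produced by elastic collisions in a bounded open region $\Omega$ of space-time is

$$\Sigma=\frac1\varepsilon\int_\Omega D\,dz,\qquad D=\frac14\sum_{i,j}\iiint|V|(f_i'f_{j*}'-f_if_{j*})\log\frac{f_i'f_{j*}'}{f_if_{j*}}\,d\sigma\,dv\,dv_*.\tag{6}$$

In a periodic box the H-theorem bounds $\Sigma$ by the initial relative entropy, independently of $\varepsilon$.

In sections 4 and 5 there is one species, and $f$ is any solution of (2) in the sense of distributions in $\Omega$ such that $\Sigma<\infty$ and

$$\rho\ge K^{-1},\qquad T\ge K^{-1},\qquad\int\langle v\rangle^8f\,dv\le K\qquad\text{a.e. in }\Omega,\tag{7}$$

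where $\langle v\rangle=(1+|v|^2)^{1/2}$. Bounds of this kind are customary in the conditional theories of the Boltzmann equation and of compressible turbulence [9]. They put no restriction on gradients.

We fix a subregion $\Omega'\Subset\Omega$ and set $\ell_0=\min\{1,\frac12\mathrm{dist}(\Omega',\partial\Omega)\}$. In sections 4 and 5 constants depend only on $K,\Omega,\Omega'$ and $w$. In sections 3 and 6 they are absolute.

Under (7), $U$ and $\tilde U$ take values in the compact set $\mathcal K=\{\rho\ge1/K,\ T\ge1/K,\ \rho+2\mathcal E\le K\}$, which is convex because $\rho T$ is a concave function of $U$. Define

$$G=\min_{U_\circ\in\mathcal K}\|U-U_\circ\|_{L^2(\Omega)}+(\Sigma/\varepsilon)^{1/2},\qquad\eta=(\varepsilon/G)^{1/2}.\tag{8}$$

For a fluid of viscosity $\varepsilon$, $G$ would measure the root-mean-square gradient. When its second term dominates, $\eta\simeq(\varepsilon^3/\Sigma)^{1/4}$ is the Kolmogorov length. Both are defined here without differentiating anything.

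## 3. Distance from local equilibrium in terms of the entropy production

We first work at a single point $z$ with $\rho>0$. We suppose only that $\kappa=\rho^{-1}\int|c|^4f\,dv$ is finite; note that $\kappa\ge9$. After translation and scaling we may take $\rho=T=1$ and $u=0$.

Let $\varphi=\sqrt f$, $\varphi_i=\sqrt{f_i}$ and $m=\sqrt M$, and let $\|\cdot\|$ be the $L^2$ norm in the velocities. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ and the triangle inequality for sums of squares over the species give

$$\Delta(g)\equiv\iiint|V|(g'\varphi_*'-g\varphi_*)^2\,d\sigma\,dv\,dv_*\le D\qquad(g=\varphi\text{ or }\varphi_i).\tag{9}$$

The idea is that about $1/D$ molecules sampled from $f$ must still resemble an equilibrium sample.

The level sets of $S=\sum_{j\le n}(v_j,|v_j|^2)$ in $\mathbb R^{3n}$ are spheres. Let $\Phi^\flat$ be the average of a function $\Phi$ over these spheres, and let $e$ be the variance $n^{-1}\sum|v_j|^2-|n^{-1}\sum v_j|^2$. Carlen, Carvalho and Loss [10] proved that Kac's hard-sphere process has a spectral gap uniform in $n$. That is, there is $\gamma>0$ such that, for all $n\ge2$ and on every such sphere,

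$$\gamma\sqrt e\int(\Phi-\Phi^\flat)^2\le\frac n2\binom n2^{-1}\sum_{i<j}\iint|v_i-v_j|(\Phi^{ij}-\Phi)^2\,d\sigma.\tag{10}$$

The integrals are taken with the uniform measure, and $\Phi^{ij}$ is $\Phi$ evaluated after a collision of $i$ and $j$.

Take $\Phi=\varphi^{\otimes n}$ with $n=2k\ge4\Lambda^2$, where $\Lambda^2=4(3+\kappa)$. Let $\mathcal A=\{|S-(0,3n)|\le\Lambda\sqrt n\}$. On $\mathcal A$ we have $e\ge1$, and Chebyshev's inequality gives $\|1_{\mathcal A}\Phi\|^2\ge3/4$. Integrating (10) over the spheres in $\mathcal A$ gives $\|1_{\mathcal A}(\Phi-\Phi^\flat)\|^2\le nD/2\gamma$. Averaging is an orthogonal projection. Hence, if $nD\le\gamma/2$, the function $\Psi=1_{\mathcal A}\Phi^\flat$ satisfies

$$\tfrac12\le\int\Phi\Psi=\|\Psi\|^2\le1.\tag{11}$$

Next we bound the marginal of $\Psi^2$ on the first $k$ velocities, in the manner of Diaconis and Freedman [11]. Under $M^{\otimes n}$, the vector $S=(S_1,S_2)$ has density

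$$h_n(S)=(2\pi n)^{-3/2}e^{-|S_1|^2/2n}\,\chi^2_{3n-3}(S_2-|S_1|^2/n),$$

where $\chi^2_j$ is the chi-square density. By Stirling's formula, $\chi^2_j\le Cj^{-1/2}$ for $j\ge3$, and $\chi^2_j(j+a)\ge C^{-1}j^{-1/2}e^{-a^2/2j}$ for $|a|\le j/2$. Thus $h_k\le Cn^{-2}$ everywhere, while $h_n\ge n^{-2}e^{-C\kappa}$ on $\mathcal A$.

The uniform measure on a sphere is $M^{\otimes n}$ conditioned on $S$. For a sphere in $\mathcal A$ its marginal is therefore

$$M^{\otimes k}\,\frac{h_k\big(S-\sum_{j\le k}(v_j,|v_j|^2)\big)}{h_n(S)}\le e^{C\kappa}M^{\otimes k}.\tag{12}$$

Since $\Psi^2$ is a mixture of these measures with total mass at most one, its marginal obeys the same bound. Schwarz's inequality in the last $k$ velocities now turns (11) into $\frac12\le e^{C\kappa}(\int\varphi m\,dv)^k$. It follows that

$$\|\varphi-m\|^2=2\Big(1-\int\varphi m\Big)\le-2\log\int\varphi m\le C\kappa/n.$$

Choose the largest even $n$ with $nD\le\gamma/2$, or let $n\to\infty$ if $D=0$. Then

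$$\|\varphi-m\|^2\le C\kappa D.\tag{13}$$

If that $n$ is below $4\Lambda^2$, then $\kappa D$ is bounded below and (13) follows from $\|\varphi-m\|^2\le2$.

To insert a velocity weight, let $g$ be as in (9) and $0\le\alpha\le1$. Since $m'm_*'=mm_*$,

$$(g-\alpha m)\varphi_*=(g\varphi_*-g'\varphi_*')+(g'\varphi_*'-\alpha m'm_*')-\alpha m(\varphi_*-m_*).$$

Square this, multiply by $|V|1_{|v_*|\le3}$ and integrate. The ball $|v_*|\le3$ carries at least $2/3$ of the mass, so the left side is at least $\frac13\int_{|v|\ge6}|v|(g-\alpha m)^2$.

In the middle term, exchange primed and unprimed velocities. The part of any sphere inside a ball of radius 3 has area at most $36\pi$. The fraction of directions $\sigma$ with $|v_*'|\le3$ is therefore at most $\min(1,36/|V|^2)\le6/|V|$, which cancels the factor $|V|$. We obtain

$$\int\langle v\rangle(g-\alpha m)^2dv\le C\big(D+\|g-\alpha m\|^2+\|\varphi-m\|^2\big).\tag{14}$$

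In particular $\int\langle v\rangle(\varphi-m)^2\le C\kappa D$.

For the separate species we use the classical spectral gap of the linear hard-sphere operator [12]:

$$\int M\Big(h-\int Mh\Big)^2\le C\iiint|V|MM_*(h'-h)^2.\tag{15}$$

With $h=\varphi_i/m$, and since $|V|\le\langle v\rangle\langle v_*\rangle$, the integral on the right is

$$\iiint|V|(\varphi_i'm_*'-\varphi_im_*)^2\le3\Delta(\varphi_i)+6\iint|V|f(\varphi_*-m_*)^2\le C\kappa D.$$

So $\|\varphi_i-\alpha m\|^2\le C\kappa D$ with $\alpha=\int\varphi_im$. Because $|\sqrt{\rho_i}-\alpha|\le\|\varphi_i-\alpha m\|$, we may replace $\alpha$ by $\sqrt{\rho_i}$. Applying (14) and undoing the scaling gives the following.

**Result 1.** *Every mixture with finite fourth moment satisfies, for each species,*

$$\int\langle c\rangle\Big(\sqrt{f_i}-\sqrt{(\rho_i/\rho)M(U)}\Big)^2dv\le\frac{C\kappa D}{\rho\sqrt T}.\tag{16}$$

With the relative entropy on the left, a linear bound of this kind is false [13]. Villani's almost linear bound [14] requires smoothness and a pointwise lower bound on $f$. A recent preprint [15] obtains coercivity on sets of bounded entropy, starting from the same square-root form and arguing by compactness, so we claim no priority for the one-species case. The derivation above needs no entropy bound, covers mixtures and gives the dependence on $\kappa$.

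## 4. Conservation equations and increments of the fluid moments

From here on (7) is in force. Write $|g|_j=\int\langle v\rangle^j|g|\,dv$. Both $|V|$ and $\langle v'\rangle$ are at most $\langle v\rangle\langle v_*\rangle$, so

$$|J(g,h)|_3\le2|g|_4|h|_4.\tag{17}$$

The collision invariants are therefore admissible test functions in (2), and in $\Omega'$ we have exactly

$$\partial_t\tilde U+\nabla\cdot\int v\,(1,v,\tfrac12|v|^2)\tilde f\,dv=0.\tag{18}$$

Put $r=f-M(U)$. Its five conserved moments vanish. By Schwarz's inequality, (7) and (16),

$$|r|_4\le\|\sqrt f-\sqrt M\|\,\|\langle v\rangle^4(\sqrt f+\sqrt M)\|\le C\sqrt D,\qquad\big\|\,|r|_4\big\|_{L^2(\Omega)}\le C\varepsilon G.\tag{19}$$

To close (18) we must also know that $U$ varies little across the filter. We use the splitting that underlies velocity averaging lemmas [16]. Those lemmas give only a fractional derivative. Here there is no such loss, because the Maxwellians form a finite-dimensional family and the usual error term can be absorbed.

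Let $B=\{|v|<2\}$, fix a nonzero $\zeta\ge0$ in $C_c^\infty(B)$, and put $\chi=\zeta(v)(1,v,|v|^2)$. If we write $M=\exp(a\cdot(1,v,|v|^2))$, then $\int\chi M\,dv$ is the gradient in $a$ of $\int\zeta M\,dv$. The Hessian of this function is positive definite for every $a$. Hence, for $U_1,U_2\in\mathcal K$,

$$\|M(U_1)-M(U_2)\|_{H^2(B)}\le C|U_1-U_2|\le C'\Big|\int\chi\,[M(U_1)-M(U_2)]\,dv\Big|.\tag{20}$$

Let $U_\circ$ be the minimizer in (8), and extend $U$ by $U_\circ$ outside $\Omega$. Take $0\le\theta\in C_c^\infty(\Omega)$ equal to one within distance $\ell_0$ of $\Omega'$. Set $g=\theta[M(U)-M(U_\circ)]$ and $h=\theta r$. Then

$$X(g+h)=H\equiv\varepsilon^{-1}\theta J(f,f)+(X\theta)[f-M(U_\circ)].$$

We have $J(f,f)=J(r,f)+J(M,r)$, and $L^1(B)\subset H^{-2}(B)$ because $H^2(B)\subset L^\infty(B)$. So (17) and (19) give

$$\|H\|_{L^2(\mathbb R^4;H^{-2}(B))}\le CG,\qquad\|h\|_{L^2(\mathbb R^4;H^{-2}(B))}\le C\varepsilon G.\tag{21}$$

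Let $\delta_y$ denote the increment under $z\mapsto z+y$, and put

$$I_1=\Big\|\int\chi\,\delta_yg\,dv\Big\|_{L^2(\mathbb R^4)},\qquad I_2=\|\delta_yg\|_{L^2(\mathbb R^4;H^2(B))}.$$

Both are finite. From $\delta_yg=\theta(z+y)\,\delta_yM(U)+(\delta_y\theta)[M(U)-M(U_\circ)]$ and (20),

$$I_2\le C_1(I_1+G|y|).\tag{22}$$

For a bound in the other direction, take the Fourier transform in $z$. For $\xi=|\xi|(\tau,k)\ne0$ put $\omega(v)=\tau+k\cdot v$, so that $\omega(\hat g+\hat h)=\hat H/(i|\xi|)$.

Let $0<\nu\le1/4$. The set $\{v\in B:|\omega|\le\nu\}$ has volume at most $C\nu$. Indeed it lies in a slab of width $8\nu$ if $|k|\ge1/4$, and it is empty otherwise. Choose a smooth $\beta$ supported in $[-1,1]$ and equal to one near zero, and write

$$\chi=\omega\psi+\chi\,\beta(\omega/\nu),\qquad\psi=\chi\,[1-\beta(\omega/\nu)]/\omega.$$

Both $\psi$ and $\omega\psi$ are bounded in $H_0^2(B)$ by a constant $C_\nu$ independent of $\xi$. Therefore

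$$\Big|\int\chi\hat g\,dv\Big|\le C_\nu\Big(\frac{\|\hat H\|_{H^{-2}}}{|\xi|}+\|\hat h\|_{H^{-2}}\Big)+C_2\nu\|\hat g\|_{H^2}.$$

Multiply by $|e^{i\xi\cdot y}-1|$, which is at most $\min(2,|\xi||y|)$. Plancherel's theorem and (21) give

$$I_1\le C_\nu'\,G(|y|+\varepsilon)+C_2\nu I_2.\tag{23}$$

Fix $\nu$ so that $C_1C_2\nu\le1/2$ and insert (22). Then $I_1\le CG(|y|+\varepsilon)$, and by (20)

$$\|U(\cdot+y)-U\|_{L^2(\Omega')}\le CG(|y|+\varepsilon)\qquad(|y|\le\ell_0).\tag{24}$$

Thus, down to the mean free path, the increments are in mean square no larger than those of a field with gradient $G$. That fractal structure ends at small scales was taken from experiment in [6]. In the form (24) it follows from the kinetic equation.

## 5. Transport relationships at the dissipation scale

Let $\varepsilon\le\ell\le\ell_0$. Fix $z\in\Omega'$, and put $U_0=\tilde U(z)$ and $M_0=M(U_0)$. Let $s(z)$ and $b(z)$ be the root-mean-square values of $|U-U_0|$ and $|r|_4$ over the ball of radius $\ell$ about $z$. By (24), (19) and Fubini's theorem,

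$$\|s\|_{L^2(\Omega')}\le CG\ell,\qquad\|b\|_{L^2(\Omega')}\le CG\varepsilon.\tag{25}$$

We evaluate both sides of the filtered equation $\varepsilon X\tilde f=\widetilde{J(f,f)}$ at $z$. Remainders are measured in the norm $|\cdot|_3$.

With $L_0g=J(M_0,g)+J(g,M_0)$,

$$J(f,f)=L_0r+J(M-M_0,r)+J(r,M-M_0)+J(r,r).$$

Since $|M-M_0|_4\le C|U-U_0|$, (17) gives

$$\widetilde{J(f,f)}=L_0\tilde r+O(sb+b^2).\tag{26}$$

For the streaming term, Taylor's formula on $\mathcal K$ gives

$$f=M_0+\partial_UM(U_0)(U-U_0)+r+O(|U-U_0|^2)$$

in the norm $|\cdot|_4$. Let the derivatives fall on $w_\ell$, as in the commutator estimate of [17]. The constant term drops out, and the linear term gives $XM(\tilde U)$ at $z$. Hence

$$X\tilde f=XM(\tilde U)+O\big((s^2+b)/\ell\big).\tag{27}$$

Combining (26) and (27),

$$L_0\tilde r=\varepsilon XM(\tilde U)+O(R),\qquad R\equiv\frac\varepsilon\ell(s^2+b)+sb+b^2.\tag{28}$$

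Let $\Pi_0g=\partial_UM(U_0)\int(1,v,\frac12|v|^2)g\,dv$. This projection is bounded in $|\cdot|_3$ and annihilates the range of $L_0$. The Chapman–Enskog function $f^{(1)}$ is the solution, with vanishing conserved moments, of

$$L_0f^{(1)}=(1-\Pi_0)XM(\tilde U)=M_0\Big[\big(c\otimes c-\tfrac13|c|^2I\big):\nabla\tilde u+\tfrac12(|c|^2-5)\frac{c\cdot\nabla\tilde T}{\sqrt{\tilde T}}\Big],\tag{29}$$

where $c$ refers to $U_0$. It has finite moments of all orders. By the classical calculation [18], the stress and heat flux of $\varepsilon f^{(1)}$ are

$$P_{NS}=-\varepsilon\mu(\tilde T)\big(\nabla\tilde u+\nabla\tilde u^{\mathsf T}-\tfrac23(\nabla\cdot\tilde u)I\big),\qquad q_F=-\varepsilon\lambda(\tilde T)\nabla\tilde T.\tag{30}$$

Here $\mu=\mu_0\sqrt T$ and $\lambda=\lambda_0\sqrt T$ are the exact hard-sphere coefficients.

Applying $1-\Pi_0$ to (28) gives $L_0(\tilde r-\varepsilon f^{(1)})=O(R)$. To invert $L_0$ we use the spatially homogeneous case of a theorem of Gualdani, Mischler and Mouhot [19]. It states that, in $L^1(\langle v\rangle^jdv)$ with $j>2$, the linearized hard-sphere semigroup decays exponentially on functions with vanishing conserved moments. For such a function with $|g|_4<\infty$ we have $g=-\int_0^\infty e^{tL_0}L_0g\,dt$, so

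$$|g|_3\le C|L_0g|_3.\tag{31}$$

By translation and scaling, the constant is uniform for $U_0\in\mathcal K$. Together with (25) this gives

$$|\tilde r-\varepsilon f^{(1)}|_3\le CR,\qquad\|R\|_{L^1(\Omega')}\le C\varepsilon G\Big(\frac\varepsilon\ell+G\ell\Big).\tag{32}$$

This is the first-order Chapman–Enskog expansion of the distribution itself, and it remains to take moments.

The instantaneous viscous stress and heat flux of $f$ are

$$P=\int v\otimes v\,r\,dv,\qquad q=\tfrac12\int|v|^2v\,r\,dv-Pu.$$

Since $\widetilde{Pu}=\tilde P\tilde u+O(sb)$, (32) shows that $\tilde P-P_{NS}$ and $\tilde q-q_F$ are $O(R)$.

For the flux in (18), filter the Taylor formula above. The linear term averages to zero, so $\tilde f=M(\tilde U)+\varepsilon f^{(1)}+O(R+s^2)$. Finally, $\|s^2\|_{L^1}\le CG^2\ell^2=C\varepsilon G\,\ell^2/\eta^2$ and $G\ell\le\ell^2/\eta^2$. We have proved the main result.

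**Result 2.** *Let $f$ solve (2) in $\Omega$ and satisfy (7), and let $\varepsilon\le\ell\le\ell_0$. Then*

$$\|\tilde P-P_{NS}\|_{L^1(\Omega')}+\|\tilde q-q_F\|_{L^1(\Omega')}\le C\,\varepsilon G\,\frac\varepsilon\eta\Big(\frac\eta\ell+\frac\ell\eta\Big).\tag{33}$$

*The filtered fields satisfy in $\Omega'$*

$$\begin{aligned}
&\partial_t\tilde\rho+\nabla\cdot(\tilde\rho\tilde u)=0,\\
&\partial_t(\tilde\rho\tilde u)+\nabla\cdot(\tilde\rho\tilde u\otimes\tilde u+\tilde\rho\tilde TI+P_{NS}+\mathcal R_1)=0,\\
&\partial_t\tilde{\mathcal E}+\nabla\cdot\big((\tilde{\mathcal E}+\tilde\rho\tilde T)\tilde u+P_{NS}\tilde u+q_F+\mathcal R_2\big)=0,
\end{aligned}\tag{34}$$

*where the residual $\mathcal R=(\mathcal R_1,\mathcal R_2)$, the excess of the flux in (18) over the Navier–Stokes–Fourier flux, obeys*

$$\|\mathcal R\|_{L^1(\Omega')}\le C\,\varepsilon G\Big(\frac\varepsilon\ell+\frac{\ell^2}{\eta^2}\Big).\tag{35}$$

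*The constant is independent of $\varepsilon$, $\ell$, $\Sigma$ and the solution.*

The factor $\varepsilon G$ is the natural size of the viscous terms. By (19), (25) and $|\nabla\tilde U|\le Cs/\ell$, the $L^2$ norms of $P,q,P_{NS},q_F$ are all $O(\varepsilon G)$. On this scale the residual is small whenever $\varepsilon\ll\ell\ll\eta$. The bound (33) is smallest at the Kolmogorov length.

If only $\Sigma=O(1)$ is known, as the H-theorem guarantees, the bounds read as follows.

| Quantity | Filter length | Bound |
|---|---|---|
| viscous stress and heat flux | any $\ell\in[\varepsilon,\ell_0]$ | $O(\varepsilon^{1/2})$ |
| error (33) in the transport laws | $\varepsilon^{3/4}$ | $O(\varepsilon^{3/4})$ |
| residual (35) in the fluid equations | $\varepsilon^{5/6}$ | $O(\varepsilon^{2/3})$ |

Kolmogorov scaling predicts that the first bound is attained. At Mach number $Ma$ it gives $\Sigma\sim Ma^3$ with $\varepsilon\sim Ma/Re$. The factor $\varepsilon/\eta$ in (33) is then $Ma\,Re^{-1/4}$, the small parameter of the customary argument [7]. If instead the dissipation is confined to thin shock layers, the mean stress lies far below $\varepsilon G$, and the result is informative only in regions that exclude them.

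The second term of (35) cannot be reduced in general. Consider the rigidly rotating gas $f=\exp(-\frac12|v|^2+x_1v_2-x_2v_1)$. It solves (2) with $\Sigma=0$ and $G$ independent of $\varepsilon$. With $w_2=\int y_1^2w\,dy$ we find

$$\tilde f=f\,[1+\tfrac12w_2\ell^2(v_1^2+v_2^2)]+O(\ell^4),\qquad P_{NS}=O(\varepsilon\ell^2).$$

Hence $(\mathcal R_1)_{11}-(\mathcal R_1)_{33}=w_2\rho\ell^2+O(\ell^4+\varepsilon\ell^2)$, which is of the order $\varepsilon G\,\ell^2/\eta^2$.

We now return to the microscopic density. Let $f$ have unit mass and solve (2) on the unit torus for $0\le t\le t_f$, with $\Omega$ inside this domain. Suppose that $e^{a|v|^2}f$ and $e^{a|v|^2}\nabla_xf(0)$ are bounded for some $a>0$. These bounds may depend on $\varepsilon$ in any way. Draw the initial configuration from the grand canonical ensemble of non-overlapping spheres built on $f(0)$, and let it evolve by Newton's laws.

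Theorem 1 of [1] states that, as $N\to\infty$ at fixed $\varepsilon$, the one- and two-particle correlation functions tend to $f$ and $f\otimes f$ in $L^1$, uniformly in time. Expanding the square, we get for bounded $\psi(x,v)$, uniformly in $t$ and $\psi$,

$$\mathbb E\Big|\iint\psi\,(\underline f-f)\,dx\,dv\Big|^2\le o(1)\sup|\psi|^2.\tag{36}$$

Form the filtered moments of $\underline f$ up to third order, counting only molecules with $|v|\le v_{\max}$. By (36), these moments and all their derivatives converge in mean square, uniformly in $z$, to the corresponding truncated moments of $\tilde f$. By Sobolev's inequality they converge in $C^1(\overline{\Omega'})$ in probability. By (7), the truncation changes the moments of $\tilde f$ by $O(\ell^{-1}v_{\max}^{-5})$ in $C^1$. Both $\mathcal R$ and the left side of (18) are continuous functions of these moments and their first derivatives. This proves the following.

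**Result 3.** *Assume these conditions and those of Result 2. Let $\delta>0$, and fix $v_{\max}$ large enough. With probability tending to one as $N\to\infty$, the filtered fields of a single realization satisfy (34) to within $\delta$ uniformly in $\Omega'$, and (35) with $\delta$ added to its right side.*

The regularity of $f$ affects only how large $N$ must be. It does not enter the constant in (35).

## 6. Chemical reaction rate and the range of the Arrhenius law

Consider a reaction $A+B\to C+D$ among mechanically identical species, with activation energy $E$ and steric factor $p$. As in [6] we use the line-of-centres model [20]. The rate is $W/\varepsilon$, where

$$W=\iint k(V)f_Af_{B*}\,dv\,dv_*,\qquad k(V)=p|V|\big(1-4E/|V|^2\big)_+.\tag{37}$$

Replace each $f_i$ by $M_i=(\rho_i/\rho)M(U)$. The relative velocity is then Gaussian with variance $2T$ in each component, and the substitution $a=|V|^2/4T$ gives

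$$W_0=4p\rho_A\rho_B\sqrt{T/\pi}\int_{E/T}^\infty(a-E/T)e^{-a}da=4p\rho_A\rho_B\sqrt{T/\pi}\;e^{-E/T}.\tag{38}$$

This is the Arrhenius law in the fluctuating temperature $T(t,x)$. Corrections to it have traditionally been computed by perturbation about equilibrium [21]. Result 1 gives a bound that needs no such expansion.

The quantities $\sqrt W$ and $\sqrt{W_0}$ are the norms of $\sqrt{f_Af_{B*}}$ and $\sqrt{M_AM_{B*}}$ in $L^2(k\,dv\,dv_*)$. The difference of these two functions is

$$(\sqrt{f_A}-\sqrt{M_A})\sqrt{f_{B*}}+\sqrt{M_A}\,(\sqrt{f_{B*}}-\sqrt{M_{B*}}).$$

We have $k\le p\sqrt T\langle c\rangle\langle c_*\rangle$, and both $\int\langle c\rangle f_B$ and $\int\langle c\rangle M_A$ are at most $2\rho$. By (16), each term has squared norm at most $Cp\kappa D$. The triangle inequality, followed by integration over $\Omega$, gives the following.

**Result 4.** *For every mixture with finite fourth moment and every activation energy,*

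$$\big|\sqrt W-\sqrt{W_0}\big|^2\le Cp\kappa D.\tag{39}$$

*In particular, if $\kappa\le K$, $\rho_A\rho_B\sqrt T\ge1/K$ and $E/T\le Z$ in $\Omega$, then*

$$\int_\Omega\Big|\sqrt{W/W_0}-1\Big|^2dz\le CK^2\,\Sigma\,\varepsilon\,e^Z.\tag{40}$$

No equation of motion was used, so the heat of reaction is immaterial. The dynamics serves only to bound $\Sigma$. The H-theorem does this whenever the reactive collisions are microscopically reversible and replace at most a fixed fraction, less than one, of the elastic collisions.

For bounded $\Sigma$ and Zeldovich number $Z\le(1-\delta)\log(1/\varepsilon)$, (40) gives

$$\|W/W_0-1\|_{L^1(\Omega)}=O(\varepsilon^{\delta/2}).\tag{41}$$

Where the reactants are depleted, (39) still controls the total yields $Y=\varepsilon^{-1}\int_\Omega W$ and $Y_0=\varepsilon^{-1}\int_\Omega W_0$. With only $\kappa\le K$ it gives $|\sqrt Y-\sqrt{Y_0}|^2\le CKp\Sigma$.

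The threshold $\log(1/\varepsilon)$ in (41) is sharp. To see this, take a reversible reaction without heat release. A collision whose line-of-centres energy exceeds $E$ changes the labels $A,B$ into $C,D$, or conversely, with probability $p\le1/2$. If $f$ solves (2), then $f_i=f/4$ solves the reactive equations.

Let $M_1$ be the unit Maxwellian, and let $f$ be the spatially homogeneous solution with

$$f(0)=(1-a)M_1+aM_1(\cdot-v_0),\qquad|v_0|=8\sqrt E,\quad a=E^{-4},$$

for large $E$. Take $\Omega=(0,1)^4$. The initial eighth moment is bounded uniformly in $E$, and it remains so for all time [22]. Also $\rho=1$ and $1\le T\le2$. By convexity of the relative entropy, $\Sigma\le a|v_0|^2/2\le1$. The hypotheses of Result 4 therefore hold with a fixed $K$ and $Z=E/T$.

The collision frequency is at most $(|v|+2)/\varepsilon$, so $f(t,v)\ge e^{-t(|v|+2)/\varepsilon}f(0,v)$. For $t\le\varepsilon/|v_0|$, the pairs with $|v|\le1$ and $|v_*-v_0|\le1$ alone give $W\ge C^{-1}pa|v_0|$. Hence $Y\ge C^{-1}pZ^{-4}$, whereas $Y_0\le Cp\,\varepsilon^{-1}e^{-Z}$. Since $W_0$ is constant here, for $Z\ge(1+\delta)\log(1/\varepsilon)$ we obtain

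$$\int_\Omega\frac W{W_0}\,dz=\frac Y{Y_0}\ge C^{-1}Z^{-4}e^{\delta Z/(1+\delta)}\longrightarrow\infty\qquad(\varepsilon\to0).\tag{42}$$

Above the threshold, a disturbance lasting less than one mean collision time can cause more reactions than the Arrhenius law predicts for the whole flow time.

## 7. Conclusions

For a hard-sphere gas obeying the bounds (7), the equations of DNS follow from kinetic theory uniformly in the Reynolds number. Measured against the viscous scale $\varepsilon G$, the Navier–Stokes and Fourier laws hold at the Kolmogorov length with error $O(\varepsilon/\eta)$. The closed fluid equations hold with error $O(\varepsilon/\ell+\ell^2/\eta^2)$. This replaces the formal derivation of [6] by a proof with a rate, and it extends to single realizations of Newtonian dynamics.

Three limitations remain. The bounds (7) are assumed, not derived from the initial data. The result bounds the residual of the equations, and does not assert that a computed solution stays close to a given chaotic flow. The limit $N\to\infty$ is taken first, which removes the thermal noise that affects the dissipation range at finite $N$ [23].

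For reactive gases, treated here at the level of the kinetic equation, the local equilibrium on which the Arrhenius law depends need not be postulated, because the entropy bound supplies it. The law holds in the fluctuating temperature for Zeldovich numbers up to $(1-\delta)\log(1/\varepsilon)$, and the factor $1-\delta$ cannot be replaced by any number greater than one.
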